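\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\av[1]{\langle#1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Classification of the solitary waves\\ of a Whitham--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fully dispersive water wave model of Dinvay, Dutykh and Kalisch, for which Dinvay and Nilsson constructed small solitary waves. We determine all its finite-energy solitary waves whose surface does not go below the bottom. There are none with critical or subcritical speed, and for each supercritical speed there is exactly one up to translation. No smallness, symmetry or minimality is assumed. The waves are nondegenerate, have Morse index one, and form a single analytic curve of unbounded amplitude. Nonexistence follows from a localised flow force identity. Uniqueness follows from an oscillation theorem for the nonlocal linearised system, which rests on an a priori bound for the logarithmic slope of the wave. The same classification is obtained for the corresponding Boussinesq system.
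\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

The subject of this paper is the Whitham--Boussinesq system
\begin{equation}\label{wb}
\begin{aligned}
K\eta_t+Kv_x+(\eta v)_x&=0,\\
Kv_t+\eta_x+vv_x&=0,
\end{aligned}
\end{equation}
in which
\begin{equation}\label{Kdef}
K=\frac{D}{\tanh D},\qquad D=-\mathrm i\partial_x .
\end{equation}
Here $1+\eta$ is the depth of the water and $v$ is a velocity at its surface. Units are chosen so that the critical speed, that of infinitesimal long waves, is one. The system was proposed by Dinvay, Dutykh and Kalisch \cite{DDK}. It is Hamiltonian, has the exact dispersion relation of gravity water waves, and is globally well-posed for small data in the energy space $L^2\times H^{1/2}$ \cite{DST}. Replacing $K$ by $1-b\partial_x^2$ gives the $(-b,b,0,b)$ member of the Boussinesq family of Bona, Chen and Saut \cite{BCS}.

Dinvay and Nilsson \cite{DN} proved by constrained minimisation that both systems have small solitary waves, and that these are close to Korteweg--de Vries (KdV) solitons. Their method does not decide whether the waves are unique. Dinvay \cite{D} gave a second construction for \eqref{wb}--\eqref{Kdef}, by the implicit function theorem, which yields uniqueness near the rescaled KdV soliton. Both results concern speeds slightly above one. They leave open the basic global question: which speeds are possible, and how many waves travel at each of them?

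For the Euler equations this question has a long history. Large solitary waves were constructed by Amick and Toland \cite{AT81}, and supercritical waves are symmetric by a theorem of Craig and Sternberg \cite{CS}. Subcritical solitary waves were excluded only much later, by Kozlov, Lokharu and Wheeler \cite{KLW}. The speed does not determine the wave, as Plotnikov \cite{P} showed. Among full dispersion models, a global curve of solitary waves is known for the Whitham equation \cite{TWW}, and small waves are known for other bidirectional systems \cite{NW,D}. For Boussinesq systems there are results on existence, symmetry and global bifurcation \cite{C,BCL,CJ}, and Toland \cite{T} proved uniqueness for the Bona--Smith system at certain speeds.

Uniqueness is harder when the dispersion is nonlocal, because neither shooting nor Sturm theory is available. The Benjamin--Ono and intermediate long wave equations were treated by using their special structure \cite{AT91,AlT}. Frank and Lenzmann \cite{FL} proved nondegeneracy and uniqueness of ground states for the fractional Laplacian; see \cite{FW,JZZ,SZZ} for recent results on general positive solutions. These works concern scalar equations. Our problem is a coupled system with no scaling symmetry, and positivity of the solution is not given in advance.

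\subsection{The travelling wave problem}

A decaying solution of \eqref{wb} that depends only on $x-ct$ satisfies
\begin{equation}\label{tw}
cK\eta=Kv+\eta v,\qquad cKv=\eta+\tfrac12v^2 .
\end{equation}
(The speed has the opposite sign in \cite{DN}.) The substitution $(v,c)\mapsto(-v,-c)$ reduces the problem to $c\ge0$.

\begin{definition}
A solitary wave with speed $c\in\R$ is a nonzero solution $(\eta,v)\in L^2(\R)\times H^{1/2}(\R)$ of \eqref{tw}. It is non-cavitating if $1+\eta\ge0$.
\end{definition}

The last condition only says that the depth is nowhere negative. Our main result is the following.

\begin{theorem}\label{main1}
Let $K$ be given by \eqref{Kdef}.
\begin{enumerate}
\item[(i)] If $|c|\le1$, there is no non-cavitating solitary wave with speed $c$.
\item[(ii)] If $|c|>1$, there is exactly one, up to translation.
\end{enumerate}
\end{theorem}

In particular, the waves of \cite{DN} and \cite{D} coincide whenever their speeds do. The non-cavitation condition cannot be dropped: for large $c$ there is a second solitary wave, which violates it (Remark \ref{second}). The next theorem describes the waves in (ii).

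\begin{theorem}\label{main2}
For $c>1$ let $(\eta_c,v_c)$ be a suitable translate of the wave in Theorem \ref{main1}.
\begin{enumerate}
\item[(i)] The functions $\eta_c,v_c$ are smooth, positive and even, and have negative derivatives on $(0,\infty)$. They depend analytically on $c\in(1,\infty)$ in every $H^r(\R)$.
\item[(ii)] The kernel of the linearisation of \eqref{tw} is spanned by $(\eta_c',v_c')$. The self-adjoint operator
\[
S_c=(cK-v_c)^2-K-\eta_c
\]
has exactly one negative eigenvalue, counted with multiplicity.
\item[(iii)] The functions $\eta_c(x)\cosh(\pi x/2)$ and $v_c(x)\cosh(\pi x/2)$ are nondecreasing on $(0,\infty)$, and
\[
\frac{c^2-1}{10}\le\eta_c(0)\le\frac{\pi^2c^2}{8},\qquad
\frac{c^2-1}{2c}\le v_c(0)\le\frac{\pi c}{2}.
\]
\end{enumerate}
\end{theorem}

The operator $S_c$ results from eliminating the elevation from the linearised system. Up to a change of variables it is the Hessian of the Lagrangian of the minimisation problem in \cite{DN}.

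\begin{theorem}\label{main3}
Theorem \ref{main1} and parts (i), (ii) of Theorem \ref{main2} also hold for $K=1-b\partial_x^2$ with $b>0$.
\end{theorem}

Thus the model agrees with the Euler equations in having no subcritical solitary waves. It differs from them in that its solution curve has neither a turning point nor a highest wave. We do not address dynamical stability. It does not follow from Theorem \ref{main2}(ii), because the full energy--momentum Hessian has essential spectrum of both signs \cite{D}.

Let us outline the proofs. In Section \ref{s:noncav} we show that non-cavitation forces the operator $cK-v$ to be positive. This settles the case $c=1$ and gives positivity of the wave for $c>1$. For $c<1$ the linear part of \eqref{tw} is resonant and no rate of decay is known in advance. As in \cite{KLW} we use the flow force, though in a different way. The commutator of $\tanh D$ with $\tanh(\pi x/2)$ has rank one, a fact known from Kato's work on positive commutators \cite{Ka}. This turns conservation of flow force into an identity between local averages, and in Section \ref{s:sub} we show that the identity is coercive far ahead of the wave.

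For $c>1$, moving planes \cite{CLO} give symmetry. An intertwining formula for $K^{-1}$ then shows that the logarithmic slope of every wave is at most $\pi/2$ (Section \ref{s:pos}). Quadratic terms therefore have logarithmic slope at most $\pi$, which is exactly the decay rate of the kernel of $K$. For this reason a Markov operator attached to the linearised system preserves monotone functions. The principle that such an operator has a monotone second eigenfunction comes from the theory of Markov chains \cite{Da,KK}, and in Section \ref{s:nondeg} it takes the place of Sturm's theorem. As in \cite{FL}, we pass from nondegeneracy to uniqueness by continuation. The end point of our deformation is the equation $K^2V=\frac\delta2V^2$, whose solutions can be compared directly (Section \ref{s:uniq}). Existence is a by-product of this argument. The Boussinesq system is treated in Section \ref{s:bous}.

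\section{Technical results}

Until Section \ref{s:bous} the operator $K$ is given by \eqref{Kdef}. All functions are real, $(\cdot,\cdot)$ and $\norm\cdot$ refer to $L^2(\R)$, $f_\pm=\max(\pm f,0)$, and $H^\infty=\bigcap_rH^r(\R)$. For a self-adjoint operator, $B>0$ means that the bottom of its spectrum is positive. We put
\[
\kappa=\frac\pi2,\qquad \omega(x)=\cosh\kappa x,\qquad \chi(x)=\sech\kappa x,\qquad \tau(x)=\tanh\kappa x .
\]

Every solitary wave belongs to $H^\infty\times H^\infty$. Indeed, for $c\ne0$ the second equation in \eqref{tw} gives $v\in H^1$, the first then gives $\eta\in H^1$, and one iterates. For $c=0$ one uses $Kv=v^3/2$ and $\eta=-v^2/2$.

The partial fraction expansions of $\xi\coth\xi$ and $\xi^{-1}\tanh\xi$ give
\begin{align}
Kf(x)&=f(x)+\mathrm{p.v.}\!\int\big(f(x)-f(y)\big)j(x-y)\dd y,
& j(x)&=\pi\sum_{n\ge1}n\,\mathrm e^{-n\pi|x|},\label{jump}\\
K^{-1}f&=G*f, & G&=\frac1\pi\artanh\chi.\label{green}
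\end{align}
Formula \eqref{jump} holds for smooth bounded $f$ with bounded derivatives. Since $\chi$ and $\chi^2$ have Fourier transforms $2\sech\xi$ and $4\xi/(\pi\sinh\xi)$, we also have
\begin{equation}\label{Kchi}
K\chi=\kappa\chi^2 .
\end{equation}
The kernel $G$ has integral one. For $0\le\sigma<1$ the kernel $G_\sigma=G+\sigma G*G+\cdots$ of $(K-\sigma)^{-1}$ lies in $L^1\cap L^2$ and is positive, even and strictly decreasing on $(0,\infty)$. If $k$ is even and $f$ is odd, then
\begin{equation}\label{odd}
k*f(x)=\int_0^\infty\big(k(x-y)-k(x+y)\big)f(y)\dd y .
\end{equation}
When $k$ is strictly decreasing on $(0,\infty)$, the kernel in \eqref{odd} is positive for $x,y>0$.

\begin{lemma}\label{l:max}
Let $W=\sigma+W_0$ with $0\le\sigma<1$ and $W_0\in H^\infty$. Let $e$ be the bottom of the spectrum of $B=K-W$.
\begin{enumerate}
\item[(a)] If $e\le0$, then $e$ is an eigenvalue with an eigenfunction $0\le\varphi\in H^\infty\cap L^1$.
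\item[(b)] If $e>0$, then $B^{-1}$ preserves nonnegativity. If also $W\ge0$, then
\begin{equation}\label{neumann}
B^{-1}=\sum_{n\ge0}(K^{-1}W)^nK^{-1}
\end{equation}
in the operator norm of $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The essential spectrum of $B$ is $[1-\sigma,\infty)$, and $(Kf_+,f_-)\le0$ by \eqref{jump}. So in case (a) the number $e$ is an eigenvalue, and the modulus of an eigenfunction is again one. We have $\varphi=(K-\sigma-e)^{-1}(W_0\varphi)$ with $W_0\varphi\in L^1$. The symbol of this resolvent is in $H^1$, so its kernel is integrable and $\varphi\in L^1$.

In case (b), $Bf\ge0$ implies $0\le(Bf,f_-)\le-e\norm{f_-}^2$, so $f\ge0$. If $0\le W\le L$, then $(1+e/L)W\le W+e\le K$ as quadratic forms. Hence $K^{-1/2}WK^{-1/2}$ has norm less than one, which gives \eqref{neumann}.
\end{proof}

The following kernel is used in both the subcritical and the supercritical case:
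\begin{equation}\label{Gamma}
\Gamma=\omega G-\frac1\pi=\frac1\pi\sum_{n\ge1}\frac{\chi^{2n}}{2n+1}.
\end{equation}
It is positive, even, strictly decreasing on $(0,\infty)$, and $O(\mathrm e^{-\pi|x|})$ at infinity.

\begin{lemma}\label{l:Gamma}
\begin{enumerate}
\item[(a)] One has $\int\Gamma=4/\pi^2$ and $|G(x)\sinh\kappa x|\le1/\pi$.
\item[(b)] The function $G-\Gamma$ is bounded and has negative derivative on $(0,\infty)$.
\item[(c)] For every bounded Lipschitz function $f$,
\begin{equation}\label{inter}
\big(\omega\,K^{-1}f\big)'=\Gamma*\big(\omega^{-1}(\omega^2f)'\big).
\end{equation}
In particular, taking $f=1$, we have $\Gamma*\omega'=\frac12\omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G'=-1/(2\sinh\kappa x)$, we have $(G\sinh\kappa x)'=\kappa\Gamma$. The limits of $G\sinh\kappa x$ at $\pm\infty$ are $\pm1/\pi$, and (a) follows. Part (b) follows from $G-\Gamma=1/\pi-(\omega-1)G$ and
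\[
(G-\Gamma)'=-\frac{\sinh\kappa x}{2}\Big(\artanh\chi-\frac1{\omega+1}\Big),\qquad \artanh\chi>\frac1\omega .
\]
For (c), the function $H=G-\mathrm e^{-\kappa x}\Gamma=\mathrm e^{-\kappa x}(G\sinh\kappa x+1/\pi)$ is locally absolutely continuous and satisfies $(2\kappa+\partial_x)H=\kappa G$. Hence
\[
(\kappa+\partial_x)G=(2\kappa+\partial_x)(\mathrm e^{-\kappa x}\Gamma)
\]
in the sense of distributions, where $G$ and $\mathrm e^{-\kappa x}\Gamma$ are integrable. Convolving with $f$ and multiplying by $\mathrm e^{\kappa x}$ gives
\[
(\mathrm e^{\kappa x}\,G*f)'=\Gamma*\big(\mathrm e^{\kappa x}(f'+2\kappa f)\big).
\]
By reflection the same holds with $-\kappa$ in place of $\kappa$. The mean of the two identities is \eqref{inter}.
\end{proof}

For $k=1,2$ let $\CC_k$ be the set of even nonnegative $f\in L^2$ such that, on $(0,\infty)$, $f$ is nonincreasing and $\omega^kf$ is nondecreasing. These are closed convex cones, with $\CC_1\subset\CC_2$ and $\CC_1\cdot\CC_1\subset\CC_2$. A nonzero $f\in\CC_k$ is positive, bounded and Lipschitz, and $|f'|\le k\kappa f$.

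\begin{lemma}\label{l:cone}
If $f\in\CC_2$, then $K^{-1}f\in\CC_1$ and $f(0)/\kappa\le(K^{-1}f)(0)\le f(0)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{odd}, applied to $G*f'$ and to the right side of \eqref{inter}. The second follows from $f(0)\chi^2\le f\le f(0)$ and \eqref{Kchi}.
\end{proof}

For $a\in\R$ we write $\chi_a=\chi(\cdot-a)$, $\tau_a=\tau(\cdot-a)$ and
\[
\av f_a=\frac\pi4\int\chi_a^2f\dd x .
\]
This is an average with respect to a probability measure. The last lemma of this section expresses conservation of flow force.

\begin{lemma}\label{l:flow}
Let $(\eta,v)$ be a solitary wave and $p=c\eta-v$. Then for every $a\in\R$
\begin{equation}\label{flow}
\av{\eta^2}_a-c^2\av\eta_a^2+\av p_a^2+\av{\eta v^2}_a=0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $K^{-1}\partial_x$ is skew-adjoint. The commutator $[\tau_a,K^{-1}\partial_x]$ has the kernel
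\[
\big(\tau_a(x)-\tau_a(y)\big)G'(x-y)=-\tfrac12\chi_a(x)\chi_a(y).
\]
Together with \eqref{Kchi} this gives, for $f,g\in H^\infty$,
\[
\int\tau_a(f'Kg+g'Kf)\dd x=-\tfrac12(\chi_a,Kf)(\chi_a,Kg)=-2\av f_a\av g_a .
\]
Multiply the equations \eqref{tw} by $\tau_av'$ and $\tau_a\eta'$, add, and integrate. Since $\tau_a'=\kappa\chi_a^2$, the result is
\[
-2c\av\eta_a\av v_a+\av v_a^2+\av{\eta^2+\eta v^2}_a=0 ,
\]
which is \eqref{flow}.
\end{proof}

\section{Non-cavitating waves}\label{s:noncav}

For $c>0$ we put $v=cV$, $\eta=c^2N$ and $\delta=c^{-2}$. Then \eqref{tw} becomes
\begin{equation}\label{scaled}
KV=N+\tfrac12V^2,\qquad KN=\delta N+NV+\tfrac\delta2V^2 ,
\end{equation}
and non-cavitation means $N\ge-\delta$. The function $Z=N-\delta V=c^{-3}p$ satisfies
\begin{equation}\label{Z}
(K-V)Z=\delta V^2,\qquad (K-\delta)V=Z+\tfrac12V^2 .
\end{equation}

\begin{proposition}\label{p:noncav}
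For a non-cavitating solitary wave with $c>0$ one has $K-V>0$. Consequently $p=c\eta-v\ge0$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{l:max}(a) provides $t\ge0$ and $\varphi\ge0$ with $(K-V)\varphi=-t\varphi$ and $\int\varphi=1$. Integrating this equation gives $(V,\varphi)=1+t$. Put $n=(N,\varphi)$ and $m=\frac12(V^2,\varphi)$. Testing \eqref{scaled} with $\varphi$ we find
\[
-t(1+t)=n-m,\qquad -tn=\delta(n+m),
\]
that is,
\[
n=-\delta\,\frac{t(1+t)}{t+2\delta},\qquad m=\frac{t(1+t)(t+\delta)}{t+2\delta}.
\]
Jensen's inequality $2m\ge(1+t)^2$ reduces to $t^2\ge t+2\delta$. Then $t>0$ and $n<-\delta$, which contradicts $N\ge-\delta$. The second claim follows from \eqref{Z} and Lemma \ref{l:max}(b).
\end{proof}

\begin{proposition}\label{p:easy}
There is no non-cavitating solitary wave with $c=0$ or $c=1$. If $c>1$, every non-cavitating solitary wave has $\eta>0$ and $v>0$.
\end{proposition}

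\begin{proof}
Note that $v\not\equiv0$ for any solitary wave. If $c=0$, then $Kv=v^3/2$. At a maximum of $|v|$ formula \eqref{jump} gives $v^2>2$, so $\eta=-v^2/2<-1$ there.

If $c=1$, test the second equation of \eqref{Z} with $\vartheta(x/L)$, where $0\le\vartheta\in C_c^\infty$ equals one near the origin. Since $\norm{(K-1)\vartheta(\cdot/L)}=O(L^{-3/2})$ and $Z\ge0$, letting $L\to\infty$ gives $V=0$.

If $c>1$, then $V=G_\delta*(Z+V^2/2)>0$ and $N=Z+\delta V>0$.
\end{proof}

\section{Nonexistence of subcritical waves}\label{s:sub}

In this section we suppose that $(\eta,v)$ is a non-cavitating solitary wave with $0<c<1$, and derive a contradiction.

\begin{lemma}\label{l:schur}
One has $\inf(1+cv)>0$, and the function $U=v^2/(1+cv)$ satisfies $\Gamma*U\le0.98$ on $\R$.
\end{lemma}

\begin{proof}
At a negative global minimum of $v$ we have $cv\ge cKv\ge-1+v^2/2$. As $v^2/2-cv$ is a decreasing function of $v\le0$, it follows that
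\begin{equation}\label{negpart}
v^2\le2(1+cv)\le2\qquad\text{wherever }v\le0 .
\end{equation}
This proves the first claim, and shows that $U\le2$ and $\eta v^2\ge-2$ where $v\le0$. Where $v>0$, Proposition \ref{p:noncav} and $(1+cv)^2\ge4cv$ give $\eta v^2\ge v^3/c\ge4U^2$. By \eqref{flow} and the Cauchy--Schwarz inequality, $\av{\eta v^2}_a\le0$. Hence
\begin{equation}\label{pospart}
\av{U^2\mathbf 1_{U>2}}_a\le\tfrac12\qquad\text{for all }a .
\end{equation}

By translation it suffices to estimate $\Gamma*U(0)=\av{gU}_0$, where
\[
g=\frac{4\Gamma}{\pi\chi^2}=\frac4{\pi^2}\sum_{n\ge0}\frac{\chi^{2n}}{2n+3}
\le\frac12\Big(\frac13+\sum_{n\ge1}\frac{\chi^{2n}}{2n}\Big)=\frac16+\frac12\log\frac1{|\tau|}.
\]
Under the measure $\frac\pi4\chi^2\dd x=\frac12\mathrm d\tau$, the function $\log(1/|\tau|)$ has the distribution $\mathrm e^{-y}\dd y$ on $(0,\infty)$. Writing $y=11/3+z$ we get
\[
\av{(g^2-2g)_+}_0\le\mathrm e^{-11/3}\int_0^\infty\Big(z+\frac{z^2}4\Big)\mathrm e^{-z}\dd z=\frac32\mathrm e^{-11/3}<0.04 .
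\]
Since $gU\le g^2+U^2/4$, we have everywhere
\[
gU\le2g+\tfrac14U^2\mathbf 1_{U>2}+(g^2-2g)_+ .
\]
Lemma \ref{l:Gamma}(a) and \eqref{pospart} now give $\av{gU}_0\le8/\pi^2+1/8+0.04<0.98$.
\end{proof}

\begin{proposition}\label{p:sub}
There is no non-cavitating solitary wave with $0<c<1$.
\end{proposition}

\begin{proof}
Put $f=\eta v$. Then $Kp=f$ and $\eta v^2=cv\eta^2-pf$, so \eqref{flow} reads
\begin{equation}\label{flow2}
\av{(1+cv)\eta^2}_a-c^2\av\eta_a^2=\av{pf}_a-\av p_a^2 .
\end{equation}
By \eqref{Kchi} we have $\av p_a=\frac12(\chi_a,f)$. In $\av{pf}_a$ we insert $p=G*f$, symmetrise the double integral, and use the identity
\[
\chi_a(x)^2+\chi_a(y)^2=2\chi_a(x)\chi_a(y)\,\omega(x-y)-\big(\tau_a(x)-\tau_a(y)\big)^2 .
\]
With $\alpha=\chi_a\eta$, equation \eqref{flow2} multiplied by $4/\pi$ becomes
\begin{equation}\label{flow3}
\int(1+cv)\alpha^2\dd x-\frac{\pi c^2}4(\chi_a,\alpha)^2=\big(v\alpha,\Gamma*(v\alpha)\big)-E_a,
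\end{equation}
where
\[
E_a=\frac12\iint\big(\tau_a(x)-\tau_a(y)\big)^2G(x-y)f(x)f(y)\dd x\dd y .
\]

We let $a\to+\infty$. Since $\tau_a(x)-\tau_a(y)=\chi_a(x)\chi_a(y)\sinh\kappa(x-y)$, Lemma \ref{l:Gamma}(a) gives
\[
\big(\tau_a(x)-\tau_a(y)\big)^2G(x-y)\le\frac1\pi\big(2+\tau_a(x)+\tau_a(y)\big)\chi_a(x)\chi_a(y).
\]
Therefore
\[
|E_a|\le\frac1\pi\norm v\,\norm{(1+\tau_a)v}\,\norm\alpha^2=o(1)\norm\alpha^2 .
\]
Split $\alpha=\alpha_1+\alpha_2$ with $\alpha_1=\alpha\mathbf 1_{x<a/2}$. We have $\sup_{x\ge a/2}|v|\to0$, $\norm{\chi_a\mathbf 1_{x<a/2}}\to0$ and $\norm{\chi_a}^2=4/\pi$. So \eqref{flow3} implies, with $\beta=(1+cv)^{1/2}|\alpha_1|$,
\[
\norm\beta^2+(1-c^2)\norm{\alpha_2}^2\le\big(U^{1/2}\beta,\Gamma*(U^{1/2}\beta)\big)+o(1)\norm\alpha^2 .
\]
By the inequality of arithmetic and geometric means and Lemma \ref{l:schur}, the first term on the right is at most
\[
\iint\Gamma(x-y)U(y)\beta(x)^2\dd x\dd y\le0.98\norm\beta^2 .
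\]
As $\inf(1+cv)>0$ and $c<1$, we arrive at $\norm\alpha^2\le o(1)\norm\alpha^2$. Thus $\alpha=0$ for large $a$. Then $\eta=0$, and $v=0$ by \eqref{tw}, a contradiction.
\end{proof}

Propositions \ref{p:easy} and \ref{p:sub} prove Theorem \ref{main1}(i).

\section{Positive solutions}\label{s:pos}

For the continuation argument we embed \eqref{scaled} in the family
\begin{equation}\label{fam}
KV=N+\tfrac s2V^2,\qquad KN=s\delta N+sNV+\tfrac\delta2V^2,\qquad (s,\delta)\in\Pi=[0,1]\times(0,1).
\end{equation}
A \emph{positive solution} is a solution $(V,N)\in H^1\times H^1$ with $V,N>0$. By Proposition \ref{p:easy}, the positive solutions for $s=1$ correspond exactly to the non-cavitating solitary waves with $c>1$. Positive solutions lie in $H^\infty$, and also in $L^1$, since
\begin{equation}\label{famint}
N=G_{s\delta}*\big(sNV+\tfrac\delta2V^2\big),\qquad V=G*\big(N+\tfrac s2V^2\big).
\end{equation}
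Testing $(K-s\delta-sV)N=\frac\delta2V^2$ with the eigenfunction of Lemma \ref{l:max}(a) shows that this case of the lemma cannot occur. Hence
\begin{equation}\label{Apos}
K-s\delta-sV>0 .
\end{equation}
The vector $\Phi=-(V',N')^{\mathsf T}$ satisfies
\begin{equation}\label{Phi}
\Phi=G*(M\Phi),\qquad M=\begin{pmatrix}sV&1\\ q&s\delta+sV\end{pmatrix},\qquad q=sN+\delta V .
\end{equation}
Inequalities between vectors are understood componentwise.

\begin{proposition}\label{p:sym}
After a translation, every positive solution is even and has $\Phi>0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
We use moving planes in the integral form of \cite{CLO}. Write $f_\lambda(x)=f(2\lambda-x)$. On $(\lambda,\infty)$ put $u=V-V_\lambda$ and $n=N-N_\lambda$, and let $\Omega_\lambda\subset(\lambda,\infty)$ be the set where $u>0$ or $n>0$. We have
\[
V^2-V_\lambda^2\le2Vu_+,\qquad NV-N_\lambda V_\lambda\le Nu_++Vn_+ .
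\]
From \eqref{famint}, formula \eqref{odd} centred at $\lambda$, and Young's inequality with $G,G_{s\delta}\in L^2$, we get first a bound for $\norm{n_+}$ and then
\[
\norm{u_+}+\norm{n_+}\le C\norm{V+N}_{L^2(\Omega_\lambda)}\big(\norm{u_+}+\norm{n_+}\big),
\]
with $C$ independent of $\lambda$. So $\Omega_\lambda$ is empty as soon as $\norm{V+N}_{L^2(\Omega_\lambda)}<1/C$, and in particular for large $\lambda$.

Let $\lambda_0$ be the least number such that $\Omega_\lambda$ is empty for all $\lambda\ge\lambda_0$. It is finite because $V$ is positive and decays. Suppose that $(u,n)\not\equiv0$ for $\lambda=\lambda_0$. Then $u\not\equiv0$, as $V$ determines $N$, and \eqref{famint} gives $n<0$ and $u<0$ on $(\lambda_0,\infty)$. Hence $\mathbf 1_{\Omega_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$. So $\Omega_\lambda$ is empty for $\lambda$ near $\lambda_0$, a contradiction.

Thus $V$ and $N$ are even about $\lambda_0$ and nonincreasing to its right. The strict inequality follows from \eqref{Phi} and \eqref{odd}.
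\end{proof}

The next proposition is the key a priori estimate.

\begin{proposition}\label{p:slope}
Every even positive solution satisfies $V,N\in\CC_1$.
\end{proposition}

\begin{proof}
We must show that the odd vector function $\Psi=((\omega V)',(\omega N)')^{\mathsf T}$ is nonnegative on $(0,\infty)$. Apply \eqref{inter} to \eqref{fam}, using
\[
\omega^{-1}(\omega^2fg)'=f(\omega g)'+g(\omega f)',\qquad \omega^{-1}(\omega^2N)'=(\omega N)'+\omega'N .
\]
This gives $\Psi=\Gamma*\big(M\Psi+\omega'N\,(1,s\delta)^{\mathsf T}\big)$. By \eqref{odd},
\begin{equation}\label{Psi}
\Psi\ge\Gamma*(M\Psi)\quad\text{on }(0,\infty).
\end{equation}
On the other hand, \eqref{Phi} can be written as
\[
\Phi=\Gamma*(M\Phi)+\Theta,\qquad \Theta=(G-\Gamma)*(M\Phi).
\]
By Lemma \ref{l:Gamma}(b), the smooth odd function $\Theta$ satisfies $0<\Theta\le\Phi$ on $(0,\infty)$ and
\[
\Theta'(0)=-2\int_0^\infty(G-\Gamma)'\,M\Phi\dd y>0 .
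\]

Fix $L>0$ such that the row sums of $M(x)$ are at most $3/2$ for $x\ge L$. On $(0,L]$ we have $\Theta\ge\theta\Phi$ for some $\theta\in(0,1)$, and $\Psi$ is bounded by a multiple of $\Phi$. Let $d\ge0$ be the least number such that $Y=\Psi+d\Phi\ge0$ on $(0,L]$. By \eqref{Psi},
\begin{equation}\label{Y}
Y\ge\Gamma*(MY)+d\Theta\quad\text{on }(0,\infty).
\end{equation}
Since $Y=O(\omega)$, there is a least $m\ge0$ such that both components of $Y$ are at least $-m\omega'$ on $(0,\infty)$. They can be negative only for $x\ge L$, so the components of $MY$ are at least $-\frac32m\omega'$. By \eqref{Y} and $\Gamma*\omega'=\frac12\omega'$, the components of $Y$ are at least $-\frac34m\omega'$. Hence $m=0$.

Now \eqref{Y} gives $Y\ge d\theta\Phi$ on $(0,L]$, and minimality of $d$ forces $d=0$. Thus $\Psi=Y\ge0$ on $(0,\infty)$.
\end{proof}

\begin{lemma}\label{l:bounds}
Every even positive solution satisfies
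\[
\frac{1-\delta}2\le V(0)\le\frac{2\kappa^2}\delta,\qquad N(0)\le\kappa V(0).
\]
If $s=1$, then also $V(0)\le\kappa$ and $(1-\delta)/10\le N(0)\le\kappa^2/2$.
\end{lemma}

\begin{proof}
The right sides of \eqref{fam} belong to $\CC_2$. With $V_0=V(0)$ and $N_0=N(0)$, Lemma \ref{l:cone} gives
\[
V_0\le N_0+\tfrac s2V_0^2\le\kappa V_0,\qquad
N_0\le s\delta N_0+sN_0V_0+\tfrac\delta2V_0^2\le\kappa N_0 .
\]
All the upper bounds follow from the two right-hand inequalities. If $V_0\le(1-\delta)/2$, the left-hand ones give $N_0\le V_0/2$ and then $V_0\le3V_0/4$, which is absurd. Finally, for $s=1$ we have $N_0\ge(1-\kappa/2)V_0\ge(1-\delta)/10$.
\end{proof}

\section{Nondegeneracy}\label{s:nondeg}

The following lemma shows what the cones $\CC_k$ are needed for.

\begin{lemma}\label{l:mono}
Let $B=K-W>0$ be as in Lemma \ref{l:max}, with $W\ge0$. Let $0\ne f\in\CC_2\cap H^\infty$, and let $\rho$ be a nondecreasing function on $\R$ with $f\rho\in L^2$. Then
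\[
r=\frac{B^{-1}(f\rho)}{B^{-1}f}
\]
is nondecreasing. If $f\rho\in H^\infty$, then $r$ is either constant or strictly increasing.
\end{lemma}

\begin{proof}
Put $u=B^{-1}f$, which is positive by \eqref{neumann}. Suppose first that $w$ is smooth and bounded with bounded derivatives, that $Bw=f\rho$ with $\rho$ nondecreasing, and that $r=w/u$. Computing $Bw-rBu$ by \eqref{jump} we get
\begin{equation}\label{markov}
\rho(x)-r(x)=I(x):=\mathrm{p.v.}\!\int\big(r(x)-r(y)\big)\mu_x(y)\dd y,\qquad \mu_x(y)=\frac{j(x-y)u(y)}{f(x)} .
\end{equation}
The function $\mathrm e^{\pi x}j(x)$ is strictly decreasing on $(0,\infty)$, and $|f'|\le\pi f$. So for $a<b$,
\begin{equation}\label{order}
\mu_a(y)>\mu_b(y)\quad\text{if }y<a,\qquad \mu_a(y)<\mu_b(y)\quad\text{if }y>b .
\end{equation}
We claim that, unless $r$ is constant, there are no points $a<b$ with
\begin{equation}\label{pair}
r(a)=\max_{(-\infty,b]}r,\qquad r(b)=\min_{[a,\infty)}r .
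\end{equation}
For such points $r(a)\ge r(b)$ and $r'(a)=r'(b)=0$, so $I(a)$ and $I(b)$ converge absolutely. Moreover,
\[
\big(r(a)-r(y)\big)\mu_a(y)\ge\big(r(b)-r(y)\big)\mu_b(y)\qquad(y\ne a,b).
\]
For $a<y<b$ the left side is nonnegative and the right side is nonpositive. For $y<a$ use \eqref{order} and $r(y)\le r(a)$, and for $y>b$ use \eqref{order} and $r(y)\ge r(b)$. Equality for all $y$ forces $r=r(a)$ on $(-\infty,b)$ and $r=r(b)$ on $(a,\infty)$. If $r$ is not constant, we therefore have $I(a)>I(b)$, and so $\rho(a)>\rho(b)$. This contradiction proves the claim.

To prove the first assertion we may assume, by approximation of $f\rho$ in $L^2$, that $\rho$ is smooth and constant near each of $\pm\infty$. Since $B\tau-(1-\sigma)\tau\in H^\infty$, there is $\psi\in(1-\sigma)^{-1}\tau+H^\infty$ with $B\psi=\tau$. For $\varepsilon>0$ the claim applies to $w=B^{-1}(f\rho)+\varepsilon\psi$, because $\rho+\varepsilon\tau/f$ is nondecreasing. The quotient $r_\varepsilon=w/u$ tends to $\pm\infty$ at $\pm\infty$.

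Suppose that $r_\varepsilon(x_0)>r_\varepsilon(x_1)$ for some $x_0<x_1$. Let $b_0$ minimise $r_\varepsilon$ on $[x_0,\infty)$, let $a$ maximise it on $(-\infty,b_0]$, and let $b$ minimise it on $[a,b_0]$. Then $a<b$ and \eqref{pair} holds, which is impossible. So $r_\varepsilon$ is nondecreasing, and we let $\varepsilon\to0$.

Finally, if $f\rho\in H^\infty$ and the nondecreasing function $r$ is constant on an interval $[a,b]$, then \eqref{pair} holds. By the claim, $r$ is constant.
\end{proof}

\begin{proposition}[Oscillation]\label{p:osc}
Let $W,q\in\CC_1\cap H^\infty$ with $0\ne q\in L^1$. Let $0\le\sigma<1$ and $A=K-W$, and assume that $A-\sigma>0$. Then
\[
T=A^{-1}(A-\sigma)^{-1}q
\]
is compact and self-adjoint on $L^2(q\dd x)$, and its eigenvalues, listed with multiplicity, satisfy $\nu_1>\nu_2>\nu_3\ge\dots>0$. The first eigenfunction can be chosen even and positive. The second can be chosen odd and positive on $(0,\infty)$.
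\end{proposition}

\begin{proof}
The operator $T$ is unitarily equivalent to $q^{1/2}A^{-1}(A-\sigma)^{-1}q^{1/2}$ on $L^2$, which is compact, nonnegative and injective. If $Tw=\nu w$ and $n=Aw$, then
\[
n=G_\sigma*(Wn+qw/\nu),\qquad w=G*(n+Ww).
\]
Hence every eigenfunction satisfies $w\in H^\infty$ and $w,w'\in L^1$.

\emph{The first eigenfunction.} By \eqref{neumann}, $T$ has a positive kernel. So $\nu_1$ is simple and has a positive eigenfunction $w_1=\lim\nu_1^{-k}T^kq$. By \eqref{neumann} and Lemma \ref{l:cone}, both $A^{-1}$ and $(A-\sigma)^{-1}$ map $\CC_2$ into $\CC_1$. Hence $T$ preserves $\CC_1$, and
\[
w_1\in\CC_1,\qquad qw_1\in\CC_2,\qquad n_1:=(A-\sigma)^{-1}(qw_1)\in\CC_1 .
\]

\emph{A monotone second eigenfunction.} Consider $\mathcal Pr=T(w_1r)/w_1$ on $L^2(\mathfrak m)$, where $\mathfrak m=qw_1^2\dd x$ is a finite measure. This operator is unitarily equivalent to $T$, and its first eigenfunction is constant. Let $\mathcal M\subset L^2(\mathfrak m)$ be the closed cone of nondecreasing functions. Apply Lemma \ref{l:mono} first with $(B,f)=(A-\sigma,qw_1)$ and then with $(B,f)=(A,n_1)$. This shows that $\mathcal P\mathcal M\subset\mathcal M$, and that
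\begin{equation}\label{strict}
\text{every nonconstant eigenfunction of $\mathcal P$ in $\mathcal M$ is strictly increasing.}
\end{equation}
The span of $\mathcal M$ is dense. So some $\rho\in\mathcal M$ of mean zero has a nonzero projection $r_2$ on the eigenspace of $\nu_2$. Since $r_2=\lim\nu_2^{-k}\mathcal P^k\rho$, it belongs to $\mathcal M$ and is strictly increasing.

\emph{Simplicity.} Let $r=w/w_1$ be any eigenfunction of $\mathcal P$ with eigenvalue $\nu_2$, and let $R$ be a primitive of $|r'|$. We have $|r'|\le(|w'|+\kappa|w|)/w_1$, and $w_1$ decreases in $|x|$. Hence $R=O(1/w_1)$, and $R\in L^2(\mathfrak m)$ because $q\in L^1$. We choose $R$ with mean zero.

Since $R\pm r\in\mathcal M$, we have $\mathcal PR\pm\nu_2r\in\mathcal M$, that is, $(\mathcal PR)'\ge\nu_2|r'|$. So $h=\mathcal PR-\nu_2R$ is nondecreasing. It has mean zero and is orthogonal to $r_2$, whence
\[
\iint\big(h(x)-h(y)\big)\big(r_2(x)-r_2(y)\big)\dd\mathfrak m(x)\dd\mathfrak m(y)=0 .
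\]
Therefore $h=0$, and each of $R\pm r$ is either zero or an eigenfunction for $\nu_2$. One of them is constant on an interval where $r'\ne0$, so by \eqref{strict} it is zero. Thus $r=\pm R$ is strictly monotone.

The operator $\mathcal P$ commutes with reflection, and an even function is not strictly monotone. So all eigenfunctions for $\nu_2$ are odd and have one sign on $(0,\infty)$. No two such functions are orthogonal, and hence $\nu_2$ is simple.
\end{proof}

\begin{proposition}\label{p:nondeg}
Let $(V,N)$ be an even positive solution of \eqref{fam}, and put
\[
A=K-sV,\qquad q=sN+\delta V,\qquad S=A(A-s\delta)-q .
\]
Then $S$ has exactly one negative eigenvalue, it is nonnegative on odd functions, and its kernel is spanned by $V'$. The kernel of the linearisation of \eqref{fam} is spanned by $(V',N')$.
\end{proposition}

\begin{proof}
The linearised system is $Aw=n$, $(A-s\delta)n=qw$, which is equivalent to $Sw=0$, $n=Aw$. By \eqref{Apos} and Proposition \ref{p:slope}, Proposition \ref{p:osc} applies with $W=sV$ and $\sigma=s\delta$. The function $-V'$ is an eigenfunction of $T$ with eigenvalue one. It is odd and positive on $(0,\infty)$, so it is not orthogonal to the second eigenfunction. Therefore $\nu_1>\nu_2=1>\nu_3$. The statements about $S$ follow from the Birman--Schwinger principle, applied separately to even and odd functions.
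\end{proof}

\section{Uniqueness}\label{s:uniq}

We begin with the end point of the deformation.

\begin{proposition}\label{p:end}
For $s=0$ there is exactly one even positive solution of \eqref{fam}.
\end{proposition}

\begin{proof}
The system reads $N=KV$, $K^2V=\frac\delta2V^2$. To find a solution, maximise $\int(G*f)^3\dd x$ over $\norm f\le1$. By Riesz's rearrangement inequality there is a maximising sequence $f_k\ge0$ of even functions that decrease in $|x|$. The functions $G*f_k$ are bounded in $H^1$ and are $O(|x|^{-1/2})$ uniformly in $k$, so a subsequence converges in $L^3$. Thus there is an even maximiser $f\ge0$. It satisfies $G*(G*f)^2=\mu f$ with $\mu>0$, and a multiple of $(G*f,f)$ is a positive solution.

Suppose that $V_1\ne V_2$ come from two even positive solutions, and put $q=\frac\delta2(V_1+V_2)$. Proposition \ref{p:osc} applies to $T=K^{-2}q$. By Proposition \ref{p:nondeg}, the operators $K^2-\delta V_i$ are nonnegative on odd functions, and hence so is their mean $K^2-q$. As the second eigenfunction of $T$ is odd, this gives $\nu_2\le1$.

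The difference $V_1-V_2$ is an even eigenfunction of $T$ with eigenvalue one. It must therefore be the first eigenfunction, and so it has one sign. This contradicts
\[
\frac\delta2\int V_1V_2(V_1-V_2)\dd x=(K^2V_1,V_2)-(V_1,K^2V_2)=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:compact}
Let $(V_k,N_k)$ be even positive solutions with parameters $(s_k,\delta_k)\to(s,\delta)\in\Pi$. Then a subsequence converges in $H^1\times H^1$ to a positive solution.
\end{proposition}

\begin{proof}
By Proposition \ref{p:slope} and Lemma \ref{l:bounds} the functions are uniformly bounded and uniformly Lipschitz. A subsequence converges locally uniformly to a nonnegative solution $(V,N)$ of \eqref{famint}, which is even, decreases in $|x|$, and has $V(0)>0$. Its limits $V_\infty,N_\infty$ at infinity satisfy
\begin{equation}\label{alg}
N_\infty=\big(1-\tfrac s2V_\infty\big)V_\infty,\qquad \ell N_\infty=\tfrac\delta2V_\infty^2,\qquad\text{where }\ell=1-s\delta-sV_\infty .
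\end{equation}
For odd $\varphi\in C_c^\infty$, Proposition \ref{p:nondeg} gives in the limit
\[
\big((K-sV)\varphi,(K-s\delta-sV)\varphi\big)\ge\delta(V\varphi,\varphi).
\]
Replacing $\varphi$ by $L^{-1/2}\varphi(\cdot/L)$ and letting $L\to\infty$, we get $(1-sV_\infty)\ell\ge\delta V_\infty$. If $V_\infty>0$, however, \eqref{alg} implies $\ell>0$ and
\[
(1-sV_\infty)\ell\le\big(1-\tfrac s2V_\infty\big)\ell=\tfrac\delta2V_\infty .
\]
So $V_\infty=N_\infty=0$, and by monotonicity the convergence is uniform on $\R$.

Integrating \eqref{famint} gives $\int(V_k+N_k)\le C\int V_k(V_k+N_k)$, with $C$ independent of $k$. For large $k$ we have $CV_k\le1/2$ outside a fixed interval, so the sequence is bounded in $L^1$. It therefore converges in $L^2$, and by \eqref{fam} in $H^1$. The limit is positive by \eqref{famint}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}(ii) and \ref{main2}]
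Let $\Sigma$ be the set of all $(s,\delta,V,N)$ such that $(s,\delta)\in\Pi$ and $(V,N)$ is an even positive solution. At a point of $\Sigma$ the linearisation of \eqref{fam},
\[
(w,n)\mapsto\big(Aw-n,\ (A-s\delta)n-qw\big),
\]
is a compact perturbation of an isomorphism from $H^1\times H^1$ to $L^2\times L^2$. By Proposition \ref{p:nondeg} it is invertible on even functions. The implicit function theorem gives a locally unique even solution for nearby parameters, which depends analytically on them.

This solution is again positive. Indeed, \eqref{Apos} and $V\not\equiv0$ persist, so $N=\frac\delta2(K-s\delta-sV)^{-1}V^2$ is nonnegative and nonzero. Then \eqref{famint} gives $V>0$ and $N>0$.

Thus the projection $\Sigma\to\Pi$ is a local homeomorphism, and by Proposition \ref{p:compact} it is proper. The number of points in a fibre is therefore finite and locally constant. Since $\Pi$ is connected, this number is one, by Proposition \ref{p:end}. Taking $s=1$ and using Propositions \ref{p:easy} and \ref{p:sym}, we obtain Theorem \ref{main1}(ii).

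The implicit function theorem applies equally in $H^r$ for $r\ge1$, and Theorem \ref{main2}(i) follows. Part (ii) is Proposition \ref{p:nondeg}, since $S_c=c^2S$ when $s=1$. Part (iii) follows from Proposition \ref{p:slope} and Lemma \ref{l:bounds}.
\end{proof}

\begin{remark}\label{second}
By \eqref{Kchi}, system \eqref{scaled} with $\delta=0$ has the solution $(V,N)=(Q,0)$, where $Q=\pi\chi$ is a soliton of the intermediate long wave equation. The kernel of $K-Q$ is spanned by $Q'$. This is known \cite{AB}, and also follows from the proof of Proposition \ref{p:osc} with $T=K^{-1}Q$. So the solution continues to even solutions for small $\delta>0$. Since $(K-Q)Q=-Q^2/2$, they satisfy
\[
\eta=N/\delta=\tfrac12(K-\delta-V)^{-1}V^2\longrightarrow-\pi\sech(\pi x/2)\qquad\text{as }c\to\infty ,
\]
where the inverse is taken on even functions. Hence uniqueness fails for large $c$ if negative depth is allowed.
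\end{remark}

\section{The Boussinesq system}\label{s:bous}

We now prove Theorem \ref{main3}. After rescaling $x$ we have $K=1-\partial_x^2$, with domain $H^2$, and $G=\frac12\mathrm e^{-|x|}$. Lemma \ref{l:max} and Propositions \ref{p:noncav}, \ref{p:easy} and \ref{p:sym} hold with the same proofs, except that for $c=0$ one uses the explicit solutions $v=\pm2\sech(x-x_0)$, which cavitate.

\begin{proof}[Proof for $c>1$]
Define the cones $\CC_k$ with $\omega=\mathrm e^{|x|}$ and $\kappa=1$. Since $|(G*f)'|\le G*f$ for all $f\ge0$, the inclusion $K^{-1}\CC_2\subset\CC_1$ and Proposition \ref{p:slope} are immediate. We have $f(0)/3\le(G*f)(0)\le f(0)$ for $f\in\CC_2$, so the first part of Lemma \ref{l:bounds} holds with the constant $3$ in place of $\pi/2$.

In Lemma \ref{l:mono}, formula \eqref{markov} holds with $I=-(u^2r')'/(uf)$. At points satisfying \eqref{pair} we have $I(a)\ge0\ge I(b)$, which excludes $r(a)>r(b)$. This is all that the first assertion of the lemma requires.

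The second assertion was used only for \eqref{strict}, which can be seen directly. Suppose that $Tw=\nu w$ with $\nu\ne\nu_1$, and that $w/w_1$ is constant on an interval. There $A(A-\sigma)w$ equals both $qw/\nu$ and $qw/\nu_1$, so $w=0$ on the interval. As $w$ solves a linear ordinary differential equation, $w\equiv0$.

The rest of Section \ref{s:nondeg}, Propositions \ref{p:end} and \ref{p:compact}, and the continuation argument are unchanged, with $H^2$ in place of $H^1$.
\end{proof}

\begin{proof}[Proof for $0<c<1$]
Let $(\eta,v)$ be a non-cavitating solitary wave. Inequality \eqref{negpart} holds as before. By Proposition \ref{p:noncav}, \eqref{Z} and the strong maximum principle, $p=c\eta-v>0$. We have $p''=p-\eta v$. Multiplying \eqref{tw} by $v'$ and $\eta'$, adding and integrating gives the first integral
\[
p'^2-c^2\eta'^2=p^2+(1-c^2)\eta^2+\eta v^2 ,
\]
which can be written as
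\begin{equation}\label{first}
p'^2-pp''=c^2\eta'^2+(1-c^2+cv)\eta^2 .
\end{equation}

Put $y=p'/p$, $\rho=\eta/p$ and $d=-y'$, so that $y^2-1=d-\rho v$. Near $-\infty$, \eqref{first} gives $d\ge\frac12(1-c^2)\rho^2$, and hence
\[
\tfrac12d-Cv^2\le y^2-1\le\tfrac32d+Cv^2 .
\]
There $y$ is nonincreasing, and it is positive because $p\to0$. If its limit at $-\infty$ exceeded one, we would have $-y'\ge\theta y^2$ near $-\infty$ for some $\theta>0$, and $y$ would blow up at a finite point. So near $-\infty$ we have $0\le1-y=O(v^2)$ and $\rho^2=O(v^2)$. In particular $1-y$ is integrable there, and
\[
F=y-y^2-c^2\rho^2\to0\qquad\text{as }x\to-\infty .
\]
A direct computation using \eqref{first} shows that
\[
p^2\big(F'-2(1-y)F\big)=2\big(p'-p+\tfrac12\eta v\big)^2+c^2(\eta'-\eta)^2+\big(1+cv-\tfrac12v^2\big)\eta^2 .
\]
Let $(-\infty,x_1)$ be the maximal interval on which $v^2\le2(1+cv)$. On it the function $F\exp\big(-2\int_{-\infty}^x(1-y)\big)$ is nondecreasing, so $F\ge0$. This implies $y\ge0$ and $c|\rho|\le1/2$, and hence $v=(c\rho-1)p\le-p/2$. By \eqref{negpart}, $x_1$ cannot be finite. So $p$ is positive and nondecreasing on $\R$, which contradicts its decay.
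\end{proof}

\end{document}
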